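\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Shear response and stability of a frictional interface under a periodic normal load of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study analytically the elasto-plastic state- and rate-dependent model of a multicontact interface sliding under a periodic normal load. Amplitude and waveform are arbitrary, provided that contact is maintained. This regime was so far accessible through numerical integration. For negligible inertia, and above explicit frequency thresholds, we prove that: (i) There is exactly one sliding state with the period of the load. Its stability obeys an exact criterion, in which the stiffness-to-load ratio is averaged over the slipped distance. (ii) The average friction force and all its harmonics follow from a single scalar equation, with explicit error bounds. (iii) Every modulation lowers the average friction and increases the margin of stability against stick-slip. The solution explains why the measured second harmonic of the force depends on velocity while the first one does not. It is extended to a massive slider when the slip per period is small.
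\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A vibrating normal load changes both the level of sliding friction and the tendency of a system to stick-slip. These effects are exploited in mechanical engineering, and they bear on the response of faults to tides and seismic waves \cite{Perf,BoMa,Zhou}.

Slow sliding of rough solids is described by the state- and rate-dependent friction (SRF) model \cite{Diet,RR}. The friction coefficient depends on the slip velocity $v$ and on the age $\Phi$ of the microcontacts:
\begin{equation}
\mu=\mu_0+A\ln\frac{v}{V_0}+B\ln\frac{V_0\Phi}{D_0},\qquad
\dot\Phi=1-\frac{v\Phi}{D_0}.
\label{eq:srf}
\end{equation}
Here $D_0$ is a micrometric length, and $B>A$ are of order $10^{-2}$. Under a constant load $W_0$, a slider driven at velocity $V$ through a spring of stiffness $K$ slides stably if $KD_0/W_0>B-A$. At threshold it oscillates at the pulsation $\omega_c=\sqrt{(B-A)/A}\,V/D_0$.

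Bureau, Baumberger and Caroli \cite{BBC} measured the response to a load $W_0(1+\epsilon\cos\omega t)$ with $\omega\gg\omega_c$. They accounted for the average force and its first two harmonics by placing the shear stiffness of the asperities, $W/\lambda$ \cite{BeBa}, in series with the SRF element. This elasto-plastic model was integrated numerically. Their analytical results concern $\lambda=0$ and require $\epsilon\ll A/\mu\approx0.02$.

Cochard, Bureau and Baumberger \cite{CBB} then observed that the modulation can suppress stick-slip, and mapped the threshold by numerical continuation. They found stabilization in general, but also parameter regions where increasing $\epsilon$ is destabilizing.

The analytical studies that we know of address simpler situations. Perfettini {\it et al.} \cite{Perf} computed the linear SRF response and its resonance at $\omega_c$, whose nonlinear development has recently been explored by simulations \cite{Zhou}. Popov {\it et al.} \cite{Popov} treated finite amplitudes and a compliant contact for Coulomb friction, which has neither ageing nor the associated instability. They showed that friction at vanishing velocity is set by the minimum load. Finally, in models of creeping faults \cite{Ader} and of seismicity \cite{HeAv}, the response to a fast stress oscillation is an exponential of the stress, normalized by its time average. Our Eq.~(\ref{eq:wstar}) has that structure.

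In this paper we treat the elasto-plastic model without any expansion in the amplitude. The results, stated in section \ref{sec:results}, go beyond these works in three respects:

(i) We obtain an exact stability criterion for the modulated state, and prove that this state exists and is unique.

(ii) We give the average force and all its harmonics for any waveform, with error bounds valid at finite frequency.

(iii) We prove that fast modulations always lower friction and always stabilize sliding. We also show that stabilization can fail for slow modulations or large inertia.

Section \ref{sec:discuss} contains the derivations and a comparison with the data of Ref.~\cite{BBC}. Inertia is treated in the Appendix.

\section{Model and results}
\label{sec:results}

\subsection{Equations of motion}

Let $x$ be the position of the slider, $M$ its mass, and $x_{pl}$ the irreversible slip, so that $v=\dot x_{pl}$. The pulling force is $F=K(Vt-x)$, and
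\begin{equation}
M\ddot x=F-W\mu,\qquad x-x_{pl}=\lambda\mu,\qquad\lambda\ge0 .
\label{eq:motion}
\end{equation}
The load $W(t)$ is any continuous, positive function of frequency $f=\omega/2\pi$ and average $W_0$. We set $M=0$ except in the Appendix. As in Ref.~\cite{CBB}, the ageing law involves $v$. Ref.~\cite{BBC} used $\dot x$ there, a difference reported in Ref.~\cite{CBB} to be insignificant for its results.

We introduce the reduced variables
\[
\tau=\frac{Vt}{D_0},\quad y=\frac{Vt-x_{pl}}{D_0},\quad w=\frac vV,\quad
\theta=\ln\frac{V\Phi}{D_0},\quad r=e^{-\theta},
\]
and the reduced period and stiffnesses
\begin{equation}
T=\frac{V}{fD_0},\qquad k(t)=\frac{KD_0}{W(t)+K\lambda},\qquad k_0=\frac{KD_0}{W_0+K\lambda}.
\label{eq:k}
\end{equation}
Eqs.~(\ref{eq:motion}) give $\mu=ky$ and $F=K(D_0-\lambda k)y$. With primes denoting $d/d\tau$, the dynamics reads
\begin{equation}
y'=1-w,\qquad\theta'=r-w,\qquad ky=\mu_s+A\ln w+b(\theta),
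\label{eq:sys}
\end{equation}
where $\mu_s>0$ is the steady friction coefficient at velocity $V$ under constant load. We take
\[
b(\theta)=B\ln\left(1-p+pe^{\theta}\right),\qquad0<p\le1,\qquad\beta\equiv B/A>1 .
\]
The value $p=1$ corresponds to Eq.~(\ref{eq:srf}). The value $p=V_{sat}/(V+V_{sat})$ gives the ageing term $B\ln(1+V_{sat}\Phi/D_0)$ of Ref.~\cite{CBB}. In all cases $0<b_\theta\equiv db/d\theta\le B$.

We write $\av g$ for the time average of a periodic function, $\hat g_n=\av{g\,e^{-in\omega t}}$ for its Fourier coefficients, and $\osc g=g_{max}-g_{min}$. By convexity, $\av k\ge k_0$. A {\it periodic state} is a solution of Eqs.~(\ref{eq:sys}) with the period of the load.

\subsection{Results}

\subsubsection{The periodic state and its stability}
\label{res:stab}

Assume that
\begin{equation}
e^{-T}+e^{-\beta T}>1 .
\label{eq:H1}
\end{equation}
This condition does not involve the amplitude, the waveform, $K$ or $\lambda$. For $\beta=2$ it reads $T<0.481$.

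{\it There is then exactly one periodic state. It is asymptotically stable if $\Gamma>0$ and unstable if $\Gamma<0$, where}
\begin{equation}
\Gamma=\av{kw}-\av{b_\theta w}+A .
\label{eq:Gamma}
\end{equation}
{\it Its Floquet multipliers are never equal to $\pm1$, so that it undergoes neither fold nor period-doubling bifurcations.}

For $p=1$ the stability condition becomes
\begin{equation}
\frac fV\int_{\rm period}\frac{K}{W+K\lambda}\,dx_{pl}>\frac{B-A}{D_0}.
\label{eq:crit}
\end{equation}
The constant-load criterion therefore remains exact, once it is averaged over slip.

\subsubsection{Average friction and A.C. components}
\label{res:force}

Define $Y>0$ as the root of
\begin{equation}
G(Y)\equiv A\ln\av{e^{kY/A}}=\mu_s .
\label{eq:G}
\end{equation}
It is unique, since $G$ is convex and increases from $G(0)=0$ to infinity. Set
\begin{equation}
w_*(t)=e^{(kY-\mu_s)/A},\qquad k_*=\av{kw_*}=\frac{dG}{dY},
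\label{eq:wstar}
\end{equation}
\[
T_1=T+\frac{B(\beta-1)}{8k_0}\,T^2,\qquad\Lambda=\beta T+\frac{k_{max}}{A}\,T_1 .
\]
{\it Any periodic state satisfies, for all $n\ge1$,}
\begin{align}
\left|\av F-KY\left(D_0-\lambda\av k\right)\right|&\le KD_0T_1,\label{eq:F0}\\
\left|\hat F_n-K\left(\frac{iV}{n\omega}\,\hat w_{*n}-\lambda Y\hat k_n\right)\right|
&\le\frac K2\left(\frac{V\Lambda}{n\omega}+\lambda k_{max}T_1\right),\label{eq:Fn}\\
\left|\av{kw}-k_*\right|&\le\frac\Lambda4\osc k .\label{eq:kw}
\end{align}
The errors vanish with $T$. They do not contain the large parameter $\epsilon\mu_s/A$ which limits the perturbation expansion.

\subsubsection{Friction lowering and stabilization}
\label{res:sign}

Assume that
\begin{equation}
\beta T<1,\qquad(B+k_{max})T\le\mu_s,\qquad KD_0T\le8AW_0 .
\label{eq:H2}
\end{equation}
{\it For every nonconstant load, a periodic state then satisfies}
\begin{equation}
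\av F<\mu_sW_0,\qquad\Gamma>k_0-pB+A .
\label{eq:signs}
\end{equation}
The right-hand sides are the values without modulation.

Moreover, let $W=W_0[1+\epsilon h(t)]$, with $h$ nonconstant and $\av h=0$. {\it In the limit $T\to0$, $\av F$ decreases and $\Gamma$ increases strictly with $\epsilon\ge0$.} Here and below, this limit is taken at fixed $\mu_s$ and $p$.

\section{Derivation and discussion}
\label{sec:discuss}

\subsection{Identities for periodic states}

We use two inequalities repeatedly. The first is $|\av{gh}|\le\frac12\av{|g|}\osc h$, valid when $\av g=0$. The second is Pinsker's inequality \cite{CT}: if $g$ and $h$ are positive with unit average, then $\av{g\ln(g/h)}\ge\frac12\av{|g-h|}^2$.

The derivative of a periodic function has zero average. Hence, for any continuous $g$,
\begin{equation}
\av w=\av r=1,\qquad\av{(w-1)g(y)}=0,\qquad\av{w\,g(\theta)}=\av{r\,g(\theta)} .
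\label{eq:id}
\end{equation}
Since $y'<1$ and $\theta'<r$, neither variable can rise by more than $T$ in a period. Since $\av r=1$, $\theta$ vanishes somewhere. At an extremum of $y$ one has $w=1$. Thus
\begin{equation}
\osc y\le T,\qquad|\theta|\le\osc\theta\le T,\qquad
|ky-\mu_s|\le BT\ \text{ at the extrema of }y .
\label{eq:apriori}
\end{equation}

Let $\delta=\av{|w-1|}$. The periodicity of $|\theta|$ gives $\av{(r-w)\sgn\theta}=0$, so that $\av{|1-r|}=\av{(1-w)\sgn\theta}\le\delta$. The oscillation of a periodic function is at most half its total variation, whence
\begin{equation}
\osc y\le T\delta/2,\qquad\osc\theta\le T\delta .
\label{eq:delta}
\end{equation}

Finally, $C(s)=\ln\av{e^{s\theta}}$ vanishes at $s=0$ and $s=-1$. Its second derivative is a variance of $\theta$, and lies between $0$ and $(\osc\theta)^2/4$. Therefore
\begin{equation}
0\le C(s)\le s(s+1)(\osc\theta)^2/8\qquad(s\ge0).
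\label{eq:C}
\end{equation}

\subsection{Stability and uniqueness}
\label{sub:floquet}

\subsubsection{Linearized dynamics}

Let $\eta$ and $\vartheta$ be perturbations of $y$ and $\theta$ about a periodic state, and let $\zeta=\eta-\vartheta$. They obey
\begin{equation}
\eta'=-\frac wA\left(k\eta-b_\theta\vartheta\right),\qquad
\vartheta'=\eta'-r\vartheta,\qquad\zeta'=r\vartheta .
\label{eq:lin}
\end{equation}
The trace of this system is $w(b_\theta-k)/A-r$. By Liouville's formula, the two Floquet multipliers satisfy, at any frequency,
\begin{equation}
\rho_1\rho_2=e^{-T\Gamma/A}.
\label{eq:det}
\end{equation}
Hence $\Gamma<0$ implies instability. For the converse, we must exclude that the multipliers lie on opposite sides of the unit circle. We do so by bounding the rotation of the solutions, in the spirit of Lyapunov's criterion for Hill's equation \cite{MW}. Although $w$ may be sharply peaked, only the integrals of $w$ and $r$ will enter, and these are known exactly.

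Let $\varphi$ be the polar angle in the $(\eta,\zeta)$ plane. The sign of $\varphi'$ is that of $\eta\zeta'-\zeta\eta'$. On the lines $\varphi=0$, $\pi/4$ and $\pi/2$ (mod $\pi$), this quantity equals $r\eta^2$, $wk\eta^2/A$ and $wb_\theta\zeta^2/A$ respectively. These three lines can thus be crossed only counterclockwise.

Across the sector $\pi/2\le\varphi\le\pi$, the ratio $\sigma=\eta/\vartheta$ goes from $0$ to $1$, and
\[
\sigma'=r\sigma+\frac wA(b_\theta-k\sigma)(1-\sigma)\le r\sigma+\beta w(1-\sigma).
\]
Set $\tilde\sigma=\sigma\exp(-\int r\,d\tau)$, with integrals starting at the entry into the sector. Then $\tilde\sigma'\le\beta w(1-\tilde\sigma)$, so that $\tilde\sigma\le1-\exp(-\beta\int w\,d\tau)$. During one period both integrals are at most $T$, and condition (\ref{eq:H1}) gives
\[
\sigma\le e^T\left(1-e^{-\beta T}\right)<1 .
\]
No solution can cross this sector within one period.

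\subsubsection{Location of the multipliers}

Consider a Floquet solution with a real multiplier $\rho$. It satisfies $\varphi(\tau+T)=\varphi(\tau)+n\pi$ for all $\tau$, with $n$ an integer. A negative $n$ would require clockwise crossings. A positive $n$ would require crossing the above sector within one period. So $n=0$ and $\rho>0$.

The angle is then periodic, and it never meets the three lines, since crossings are irreversible. Consequently $\zeta$ and $\vartheta$ do not vanish, and
\[
\ln\rho=\int_0^Tr\,\frac\vartheta\zeta\,d\tau .
\]
This gives $\rho>1$ if $0<\varphi<\pi/4$, and $\rho<1$ if $\pi/4<\varphi<\pi$. In particular $\rho\ne\pm1$.

Suppose that the multipliers are real and distinct, and view $\varphi(T)-\varphi(0)$ as a function of $\varphi(0)\in[0,\pi)$. Its zeros are the two eigendirections. They are simple, the slopes being $\rho_2/\rho_1-1$ and $\rho_1/\rho_2-1$. The function is positive at $0$ and at $\pi/4$, so the interval $(0,\pi/4)$ contains both zeros or neither. The multipliers are therefore both larger or both smaller than $1$.

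If the multipliers are complex or equal, they have the same modulus. In all cases Eq.~(\ref{eq:det}) decides stability, which proves criterion (\ref{eq:Gamma}).

\subsubsection{Number of periodic states}

Consider the loads $(1-s)W_0+sW(t)$, with $0\le s\le1$. By Eq.~(\ref{eq:apriori}), their periodic states are uniformly bounded, and hence form a compact set. None has the multiplier $1$. By the implicit function theorem, each one continues locally and uniquely in $s$. Their number is thus finite and independent of $s$.

At $s=0$ the system is autonomous, and a nonconstant periodic solution would have the multiplier $1$. Only the steady state $y=\mu_s/k_0$, $\theta=0$ remains. There is therefore exactly one periodic state at $s=1$, which completes the proof of the results of section \ref{res:stab}.

\subsection{Force response}

The friction law gives $e^{(ky-\mu_s)/A}=w\,e^{b/A}$. Averaging with the help of Eq.~(\ref{eq:id}), we obtain the exact relation
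\begin{equation}
\av{e^{(ky-\mu_s)/A}}=\av{r\,(1-p+pe^\theta)^\beta}\equiv e^E .
\label{eq:sum}
\end{equation}
The weight $r$ has unit average, and $\av{re^\theta}=1$. Jensen's inequality then gives $E\ge0$. By convexity of the power $\beta$, we also have $e^E\le1-p+pe^{C(\beta-1)}$. With Eq.~(\ref{eq:C}),
\[
0\le AE\le B(\beta-1)T^2/8=k_0(T_1-T).
\]

Since $k>0$, Eq.~(\ref{eq:sum}) implies $G(y_{min})\le\mu_s+AE\le G(y_{max})$. The slope of $G$ at positive arguments is at least $\av k\ge k_0$. Hence $y_{max}\ge Y$ and $y_{min}\le Y+T_1-T$. It follows that $y-Y$ stays in an interval which contains $0$ and has length at most $T_1$:
\begin{equation}
|y-Y|\le T_1,\qquad\osc\left[k(y-Y)\right]\le k_{max}T_1 .
\label{eq:yY}
\end{equation}
As $0<D_0-\lambda k\le D_0$, this proves Eq.~(\ref{eq:F0}).

Next, $A\ln(w/w_*)=k(y-Y)-b(\theta)$, so that $\osc\ln(w/w_*)\le\Lambda$. Both $w$ and $w_*$ have unit average. Applying Pinsker's inequality in both orders,
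\[
\av{|w-w_*|}^2\le\av{(w-w_*)\ln(w/w_*)}\le\frac\Lambda2\av{|w-w_*|}.
\]
Thus $\av{|w-w_*|}\le\Lambda/2$, which yields Eq.~(\ref{eq:kw}).

Finally, $y'=1-w$ gives $D_0\hat y_n=iV\hat w_n/(n\omega)$. Eq.~(\ref{eq:Fn}) follows on taking the Fourier coefficients of $F/K=D_0y-\lambda Yk-\lambda k(y-Y)$, and using the last bound together with Eq.~(\ref{eq:yY}).

\subsection{Sign of the effects}

We now assume conditions (\ref{eq:H2}). Eq.~(\ref{eq:apriori}) gives $y_{min}\ge(\mu_s-BT)/k_{max}\ge T$, hence $y_{max}\le2y_{min}$. Also $\delta>0$, since otherwise $y$, $\theta$ and therefore $k$ would be constant.

\subsubsection{Stabilization}

We write $k=(\mu_s+A\ln w+b)/y$ and use $\av{(w-1)/y}=0$. The product $(w-1)\ln w$ is nonnegative, and its average is at least $\delta^2$ by Pinsker's inequality. Moreover $\osc b\le BT\delta$. Therefore
\[
\av{kw}-\av k=A\left\langle\frac{(w-1)\ln w}{y}\right\rangle+\left\langle\frac{w-1}{y}\,b\right\rangle
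\ge\frac{A\delta^2}{y_{max}}-\frac{BT\delta^2}{2y_{min}}
\ge\frac{A\delta^2(1-\beta T)}{2y_{min}}>0 .
\]
On the other hand, $rb_\theta=pBr/[(1-p)r+p]$ is concave in $r$, so that $\av{wb_\theta}=\av{rb_\theta}\le pB$. With $\av k\ge k_0$, this proves the second inequality (\ref{eq:signs}). Physically, slip takes place mostly when the load is low, that is when the reduced stiffness is high.

\subsubsection{Decrease of the average friction}

Pinsker's inequality gives $\av{\ln w}\le-\delta^2/2$. Jensen's inequality and Eqs.~(\ref{eq:delta}) and (\ref{eq:C}) give $\av b\le BC(1)\le BT^2\delta^2/4$. Since $\beta T^2<1$, the average $m=\av\mu$ obeys
\[
m\le\mu_s-A\delta^2/4 .
\]
From $W=KD_0/k-K\lambda$ we get $\av F=W_0m+KD_0\av{(\mu-m)/k}$. Let $c$ be the midpoint of the range of $y$, so that $|y-c|\le T\delta/4$. Using $m/k=y-(\mu-m)/k$ and completing the square,
\[
m\left\langle\frac{\mu-m}{k}\right\rangle
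=\left\langle(\mu-m)(y-c)-\frac{(\mu-m)^2}{k}\right\rangle
\le\frac{\av{k(y-c)^2}}{4}\le\frac{\av kT^2\delta^2}{64}.
\]
As $m\ge\av ky_{min}\ge\av kT$, we conclude that
\[
\av F\le W_0\left(\mu_s-\frac{A\delta^2}{4}\right)+\frac{KD_0T\delta^2}{64}
\le W_0\left(\mu_s-\frac{A\delta^2}{8}\right).
\]
This proves the first inequality (\ref{eq:signs}).

\subsubsection{Dependence on the amplitude}

For $W=W_0(1+\epsilon h)$ one has
\[
k=\frac{k_0}{1+\tilde\epsilon h},\qquad\tilde\epsilon=\frac{\epsilon}{1+K\lambda/W_0}.
\]
When $T\to0$, $\av F\to KY(D_0-\lambda\av k)$ and $\Gamma\to k_*-pB+A$. At fixed $Y>0$, both $\av k$ and $\av{e^{kY/A}}$ are strictly convex in $\tilde\epsilon$, with zero slope at the origin. They thus increase with $\epsilon$, so that the root $Y$ and the limiting force decrease.

Now label by $1$ and $2$ the solutions for two amplitudes $\epsilon_1<\epsilon_2$. The quantity $1/(kY)$ is affine in $h$, and its slope $\tilde\epsilon/(k_0Y)$ is larger for the second one. Hence $w_{*2}-w_{*1}$, which has zero average, has the sign of $h_c-h$ for some $h_c$ in the range of $h$. Let $c$ be the value of $\ln w_{*1}$ at $h=h_c$. Since $w_{*1}$ does not increase with $h$, the convexity of $w\ln w$ gives
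\[
\av{w_{*2}\ln w_{*2}}-\av{w_{*1}\ln w_{*1}}\ge\av{(w_{*2}-w_{*1})(\ln w_{*1}-c)}\ge0 .
\]
Therefore $k_*=(\mu_s+A\av{w_*\ln w_*})/Y$ increases strictly. This completes the proof of the results of section \ref{res:sign}. It also shows that the loss of stability with increasing $\epsilon$ computed in Ref.~\cite{CBB} requires inertia or a finite $T$.

\subsubsection{Slow modulations}

Some restriction on the frequency is necessary. Take $h=\cos\omega t$, $p=1$ and a marginal system, $k_0=B-A$. If $\omega_c/\omega$ is not an integer, the steady state continues into a periodic one at small $\epsilon$. Linearizing Eqs.~(\ref{eq:sys}) gives the resonant response of Ref.~\cite{Perf}:
\[
w-1\simeq-\frac{\mu_s\tilde\epsilon}{A}\,{\rm Re}\left[\frac{\omega^2-i\omega V/D_0}{\omega^2-\omega_c^2}\,e^{i\omega t}\right].
\]
Since $\av{kw}=\av k+\av{(k-k_0)(w-1)}$, this suffices to obtain
\begin{equation}
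\Gamma=\frac{k_0\tilde\epsilon^2}{2}\left(1+\frac{\mu_s}{A}\,\frac{\omega^2}{\omega^2-\omega_c^2}\right)+O(\tilde\epsilon^3).
\end{equation}
By Eq.~(\ref{eq:det}), a weak modulation destabilizes sliding when $A/(A+\mu_s)<\omega^2/\omega_c^2<1$.

\subsection{Harmonic modulation}

\subsubsection{Explicit expressions}

For $h=\cos\omega t$, the coefficients $\hat w_{*n}$ are real, and
\[
\hat k_n=\frac{k_0(-q)^n}{\sqrt{1-\tilde\epsilon^2}},\qquad
q=\frac{\tilde\epsilon}{1+\sqrt{1-\tilde\epsilon^2}} .
\]
The two terms of Eq.~(\ref{eq:Fn}) are thus in quadrature. Within the stated error, the reduced amplitudes $\mu_n=2|\hat F_n|/W_0$ are
\begin{equation}
\mu_n=\frac{2K}{W_0}\left[\frac{(\lambda k_0Yq^n)^2}{1-\tilde\epsilon^2}
+\left(\frac{V\hat w_{*n}}{n\omega}\right)^2\right]^{1/2}.
\label{eq:mun}
\end{equation}
The first term comes from the elastic deformation of the asperities, the second from plastic slip. Eq.~(\ref{eq:G}) simplifies in two limits.

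(a) Let $\tilde\epsilon\to0$ at fixed $\xi=\tilde\epsilon\mu_s/A$. Then $w_*\propto e^{-\xi\cos\omega t}$ and, in terms of modified Bessel functions,
\begin{equation}
k_0Y\simeq\mu_s-A\ln I_0(\xi),\qquad|\hat w_{*n}|\simeq I_n(\xi)/I_0(\xi).
\end{equation}
For $\xi\ll1$ and $\lambda=0$, we recover the leading friction decrease $A\xi^2/4$ and the amplitude $\mu_1=\xi KV/(W_0\omega)$ of Ref.~\cite{BBC}. We find $\mu_2=\xi^2KV/(8W_0\omega)$, where that reference has a prefactor $1/2$ instead of $1/8$.

(b) Let $A/\mu_s\to0$ at fixed $\tilde\epsilon$. Slip then concentrates in bursts around the minimum of the load. Set $\mu_p=k_{max}Y$ and $\chi=\tilde\epsilon\mu_p/[A(1-\tilde\epsilon)]$. Near the minimum, $kY/A\simeq\mu_p/A-\chi(\omega t-\pi)^2/2$, and Laplace's method gives
\begin{equation}
\mu_p\simeq\mu_s+\frac A2\ln(2\pi\chi),\quad k_0Y=(1-\tilde\epsilon)\mu_p,\quad
|\hat w_{*n}|\simeq e^{-n^2/2\chi},\quad k_*\simeq k_{max}\left(1-\frac{A}{2\mu_p}\right).
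\label{eq:laplace}
\end{equation}
At $A=0$, friction is set by the minimum load, as in the Coulomb case \cite{Popov}. Note also that $\av{kw}\le k_{max}$ for any waveform and frequency. At given minimum load, a fast harmonic modulation approaches this optimum to within a fraction $A/2\mu_p$, of order one percent.

\subsubsection{Comparison with experiments}

The parameters of Ref.~\cite{BBC} are $A=0.013$, $B=0.026$, $D_0=0.4\,\mu$m, $\lambda=0.7\,\mu$m, $K=0.2$ N/$\mu$m, $W_0=7$ N, $f=120$ Hz and $\mu_s\approx0.5$. Since $k_{max}<D_0/\lambda$, conditions (\ref{eq:H1}) and (\ref{eq:H2}) hold for every positive load waveform up to $V=23\,\mu$m/s.

Consider the largest amplitude borne by the asperities, $\epsilon=0.24$. Eq.~(\ref{eq:laplace}) gives $\chi\simeq12.5$, $\mu_p\simeq0.528$ and $\av F/W_0\simeq0.404$. This is a decrease of 19\%, against about 20\% measured. The bound (\ref{eq:F0}) on $\av F/W_0$ is below $3\times10^{-4}$ at $V=1\,\mu$m/s, and below $3\times10^{-3}$ at $10\,\mu$m/s. The reduced stiffness is enhanced by a factor $k_*/k_0\simeq1.29$.

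With $V$ in $\mu$m/s, Eq.~(\ref{eq:mun}) becomes
\begin{equation}
10^4\mu_1\simeq\sqrt{19.8^2+(0.73\,V)^2},\qquad10^4\mu_2\simeq\sqrt{2.4^2+(0.32\,V)^2}.
\end{equation}
On this scale, the bounds (\ref{eq:Fn}) are below $0.1$ at $V=1$. At $V=10$ they are looser: $3.2$ for the first harmonic and $1.9$ for the second.

The elastic term falls by a factor $q\simeq0.12$ from one harmonic to the next, whereas the bursts have a broad spectrum. Between the two velocities, at fixed $\mu_s$, $\mu_1$ therefore changes by only 6\%, while $\mu_2/\mu_1$ grows from $0.12$ to $0.19$. This accounts for the observations of Ref.~\cite{BBC}: $\mu_1$ has no measurable velocity dependence, $\mu_2$ increases with $V$, and their ratio lies between $0.1$ and $0.2$.

This comparison is not an independent test of the model, since the effective amplitude and $\lambda$ were fitted in Ref.~\cite{BBC}. For $\mu_2$ it is only semi-quantitative, because the inertial correction is appreciable (see the Appendix).

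\subsection{Load-dependent ageing}

Linker and Dieterich \cite{LD} proposed to add a term $-\alpha\Phi\dot W/(BW)$ to the ageing law. Take $p=1$ and $\psi=\theta+(\alpha/B)\ln(W/W_0)$. Then $\psi'=r-w$, so that again $\av w=\av r=1$. It follows that $\psi$ stays within $T$ of $\ln\av{(W/W_0)^{\alpha/B}}$, and periodic states remain bounded. Eqs.~(\ref{eq:lin}) are unchanged. The proof of section \ref{sub:floquet}, and criterion (\ref{eq:crit}), therefore hold for any $\alpha$.

When $T\to0$, $y$ and $\psi$ become constant, and $\av w=1$ gives, in place of Eq.~(\ref{eq:G}),
\begin{equation}
A\ln\av{(W/W_0)^{\alpha/A}e^{kY/A}}=\mu_s+B\ln\av{(W/W_0)^{\alpha/B}} .
\label{eq:LD}
\end{equation}
In the same limit $\hat F_n\to-K\lambda Y\hat k_n$. For $\lambda>0$ and a harmonic load, $\mu_2/\mu_1\to q$, independently of $A$, $B$ and $\alpha$. The ratio of harmonics thus measures the amplitude actually borne by the asperities. The average force can then be used to constrain $\alpha$ through Eq.~(\ref{eq:LD}), without a fitted amplitude.

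\subsection{Concluding remarks}

Under a fast load modulation the slip velocity may vary by orders of magnitude within a cycle, but its integral is fixed by the drive. This constraint is what makes the problem tractable at any amplitude. It reduces the response to Eq.~(\ref{eq:G}), and the stability threshold to the slip average (\ref{eq:crit}).

Our results have two limits. The stability is local, and uniqueness concerns states with the period of the load, so coexistence with large stick-slip oscillations is not excluded. The explicit bounds concern a massless slider. With inertia our results are asymptotic in $T$, and they leave out the parametric resonances of the slider on the asperities.

\appendix

\section{Role of the slider inertia}

We take $M>0$ and $\lambda>0$, and let $T\to0$ with $W(t)$ and all other parameters fixed.

\paragraph{Statement.}

Set $X=F/(KD_0)$ and $\kappa=W/\lambda$. Eqs.~(\ref{eq:motion}) become
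\begin{equation}
M\ddot X+(K+\kappa)X=\kappa y,\qquad\mu=D_0(y-X)/\lambda,
\label{eq:hill}
\end{equation}
together with $\dot y=fT(1-w)$ and $\dot\theta=fT(r-w)$. Let $H$ be the monodromy matrix of $M\ddot X+(K+\kappa)X=0$. We assume $|{\rm tr}\,H|<2$, so that its eigenvalues are nonreal and of unit modulus.

Let $S(t)$ be the unique periodic solution of Eq.~(\ref{eq:hill}) for $y=1$, and redefine $k=D_0(1-S)/\lambda$. This is the periodic solution of
\begin{equation}
M\lambda\ddot k+(W+K\lambda)k=KD_0 ,
\label{eq:kM}
\end{equation}
which generalizes Eq.~(\ref{eq:k}). Averaging shows that $k$ is positive somewhere. The convex function $G$ therefore tends to infinity, Eq.~(\ref{eq:G}) still has a unique positive root, and $k_*\ge\mu_s/Y>0$.

{\it For small enough $T$ there is a locally unique periodic state with $F=KY(D_0-\lambda k)+O(T)$. It is asymptotically stable if}
\begin{equation}
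pB-A<k_*<D_0/\lambda ,
\label{eq:critM}
\end{equation}
{\it and unstable if either inequality is strictly reversed.}

\paragraph{Periodic state.}

Let ${\bf u}=(X-yS,\dot X-y\dot S)$, so that $\mu=ky-D_0u_1/\lambda$. This vector obeys the free oscillator equations with a source $-\dot y\,(S,\dot S)$, which is of order $T$. The map over one period thus has the form
\[
(y,\theta)\to(y,\theta)+T\,{\bf N}(y,\theta,{\bf u},T),\qquad{\bf u}\to H{\bf u}+O(T),
\]
with ${\bf N}$ smooth. At ${\bf u}=0$ and $T=0$,
\[
{\bf N}=(1-\bar w,\ e^{-\theta}-\bar w),\qquad A\ln\bar w=G(y)-\mu_s-b(\theta).
\]
This vanishes at $(Y,0)$, where its Jacobian is
\[
J=\frac1A\begin{pmatrix}-k_*&pB\\-k_*&pB-A\end{pmatrix},\qquad
\det J=\frac{k_*}{A},\qquad{\rm tr}\,J=\frac{pB-A-k_*}{A}.
\]
The fixed point equations are ${\bf N}=0$ and $(H-1){\bf u}+O(T)=0$. At $T=0$ their Jacobian is block triangular, with invertible diagonal blocks $J$ and $H-1$. The implicit function theorem gives the periodic state.

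\paragraph{Stability.}

The monodromy matrix has diagonal blocks $1+TJ+O(T^2)$ and $H+O(T)$, and off-diagonal blocks $O(T)$. Since $1$ is not an eigenvalue of $H$, block diagonalization changes the diagonal blocks only at order $T^2$.

Two multipliers are therefore the eigenvalues of $1+TJ+O(T^2)$. As $\det J>0$, they lie inside the unit circle if ${\rm tr}\,J<0$ and outside if ${\rm tr}\,J>0$. Their product is $1+T\,{\rm tr}\,J+O(T^2)$.

In the variables $(y,\theta,X,\dot X)$, the divergence of the flow is $fT[w(b_\theta-D_0/\lambda)/A-r]$. The product of all four multipliers is thus $1+T(pB-A-D_0/\lambda)/A+O(T^2)$. The two remaining multipliers, which are complex conjugate, have squared modulus
\[
1-T(D_0/\lambda-k_*)/A+O(T^2).
\]
This proves criterion (\ref{eq:critM}).

\paragraph{Weak harmonic modulation.}

Let $\nu=M\omega^2/(K+W_0/\lambda)$. Away from resonances, Eq.~(\ref{eq:kM}) gives
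\[
\frac k{k_0}=1-\frac{\tilde\epsilon\cos\omega t}{1-\nu}
+\frac{\tilde\epsilon^2}{2(1-\nu)}\left(1+\frac{\cos2\omega t}{1-4\nu}\right)+O(\tilde\epsilon^3).
\]
To the same order $k_*=\av k+(Y/A)(\av{k^2}-\av k^2)$, that is
\begin{equation}
\frac{k_*}{k_0}=1+\frac{\tilde\epsilon^2}{2(1-\nu)^2}\left(1+\frac{\mu_s}{A}-\nu\right)+O(\tilde\epsilon^3).
\end{equation}
A weak modulation raises $k_*$ for $\nu<1+\mu_s/A$. For a heavier slider it lowers $k_*$, and so favors stick-slip.

In Ref.~\cite{BBC}, $M=1.6$ kg and $\nu\simeq0.09$. At small amplitude, inertia then multiplies the elastic part of $\mu_1$ by $1/(1-\nu)\simeq1.1$, and the low-velocity ratio $\mu_2/\mu_1$ by $1/(1-4\nu)\simeq1.6$. The latter factor must be included when this ratio is used to measure the amplitude.

\end{document}
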